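# A short proof of the Abdenbi–Wise theorem on negative immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Psi:\mathcal H\to\mathcal F$ be a monomorphism from a free factor of a finitely generated free group. Abdenbi and Wise showed that its mapping torus has negative immersions if and only if $\mathcal H$ has finite height, if and only if $\Psi$ is fully irreducible. We give a short, self-contained proof. The negative immersions inequality comes from one injection between finite sets, and the same argument covers every $\pi_1$-injective graph map.

## 1. The theorem

Let $F$ be a finite connected graph and $H\subset F$ a subgraph. Let $\psi:H\to F$ send vertices to vertices and edges to edge paths, possibly constant or unreduced. Throughout, $\psi$ is $\pi_1$-injective on each component. Its *mapping torus* is
$$X=M(\psi)=\bigl(F\sqcup (H\times[0,1])\bigr)\big/\bigl((x,0)\sim x,\ (x,1)\sim\psi(x)\bigr).$$

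Write $|Y|_k$ for the number of $k$-cells of a complex $Y$. Call a 2-complex *thick* if it is compact, connected, not a point, and the attaching maps of its 2-cells cross each edge at least twice in total. The last condition says that there are no free faces or isolated edges. The complex $X$ has *negative immersions* if there is $c>0$ such that $\chi(Y)\le -c|Y|_2$ for every combinatorial immersion $Y\to X$ with $Y$ thick and $\pi_1Y\ne1$.

A *circuit* is a nonconstant, cyclically reduced, closed edge path, up to cyclic permutation. Every essential loop in a graph *tightens* to a unique circuit. For a circuit $\gamma$ in $H$, let $\psi_\#\gamma$ be the tightening of $\psi\gamma$. Let $\Lambda_n$ be the set of circuits to which $\psi_\#$ can be applied $n$ times:
$$\Lambda_0=\{\text{circuits in }F\},\qquad \Lambda_{n+1}=\{\gamma\subset H:\psi_\#\gamma\in\Lambda_n\}.$$

If $H$ is connected, $\psi$ induces a monomorphism $\Psi$ from $\mathcal H=\pi_1H$ to $\mathcal F=\pi_1F$. The *height* of $\mathcal H$ is the supremum of the number of distinct cosets $g_i\mathcal H$ in $\pi_1X$ with $\bigcap g_i\mathcal Hg_i^{-1}$ infinite. We call $\Psi$ *fully irreducible* if there are no nontrivial free factors $A_1,\dots,A_m$ of $\mathcal H$ with $\Psi(A_j)$ conjugate in $\mathcal F$ into $A_{j+1}$ for all $j$ modulo $m$.

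**Theorem.** *Let $r$ be the rank of $\pi_1F$. The following are equivalent.*

- **(a)** *$X$ has negative immersions.*
- **(b)** *$\Lambda_n=\emptyset$ for some $n$.*
- **(c)** *$\Lambda_{3r}=\emptyset$.*

*If $H$ is connected, they are equivalent to each of:*

- **(d)** *$\mathcal H$ has finite height in $\pi_1X$.*
- **(e)** *$\Psi$ is fully irreducible.*

*If $\psi$ is an immersion, they are equivalent to:*

- **(f)** *$\psi^{-n}(H)$ is a forest for some $n$.*

Taking $F$ to be a rose and $H$ a subrose gives the main results of Abdenbi and Wise [AW, Theorems 1.3 and 1.4]. The equivalence (a)⇔(f) is their Theorem 1.2, and (a)⇔(b) is their Theorem 5.5. Connectedness of $F$ loses nothing: edges added to connect it are isolated in $X$, so no thick complex maps over them. Section 7 explains how the definitions in [AW] must be read when $\psi$ is not an immersion.

**Previous work.** The only earlier proof I know of the negative immersions criterion is that of [AW]. For immersions, it introduces two kinds of auxiliary 2-complexes, ladders and fans, and separates finite from infinite fans. A case analysis puts each 2-cell on a short ladder near the boundary, and the ladders starting in metric balls are then counted [AW, 4.8–4.10]. The extension to $\pi_1$-injective maps, needed for general $\Psi$, is outlined in [AW, §5].

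Mutanguha [M] characterised hyperbolicity of these groups, and Linton [L] characterised when they are locally quasiconvex. Both use free factor systems, and Linton proves that the Bass–Serre action is acylindrical relative to one. For the connection with combinatorial curvature, Linton refers to [AW].

**What is new.** The main new argument is Proposition 2. It labels the vertices to be counted with at most a constant times $-\chi(Y)$ labels, and unique path lifting shows that no label is used twice. It needs no ladders, fans, distance estimates or folding, and it does not distinguish immersions from other maps. We also obtain the test (c), and a constant $1/c$ that, for fixed $F$, is polynomial in the lengths of the paths $\psi(e)$.

The preliminaries in §2 and the height argument in §6 follow the corresponding parts of [AW], and are proved here. The graphs in §3 come from the familiar description of $\pi_1X$ as an ascending HNN extension of a possibly infinitely generated free group; compare [FH, L]. Step 1 of §5 is a version of the descending chain argument for free factor systems; compare [M, L]. We assume only the basic theory of graphs, free groups and Bass–Serre trees [S, SW].

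## 2. Preliminaries

**Exits.** The *core* of a graph is the union of its circuits. A graph with no tree components consists of its core and trees, each attached to the core at one vertex.

Let $V\subset W$ be finite graphs with no tree components. An *exit* is a vertex of $\operatorname{core}V$ whose valence is larger in $\operatorname{core}W$. A finite graph satisfies $-2\chi=\sum_v(\deg v-2)$, and in a core every term is nonnegative. Comparing the two cores gives
$$\#\{\text{exits}\}\le 2\bigl(\chi(V)-\chi(W)\bigr).\tag{1}$$
Except at an exit, a path in $W$ can leave $\operatorname{core}V$ only by entering an attached tree. Hence:

> **(2)** A path in $W$ with endpoints in $\operatorname{core}V$ that meets no exit before its end is homotopic, rel endpoints, into $\operatorname{core}V$.

**Immersed complexes.** Let $Y\to X$ be a combinatorial immersion with $Y$ compact. Let $V$ and $E$ be the preimages of $F$ and $H\times\{\frac12\}$. Then $Y$ is obtained from $V$ by attaching $E\times[0,1]$ along its two ends. The attaching map of $E\times\{0\}$ is injective, since otherwise two segments $\{x\}\times[0,\frac12]$ would start at the same point and have the same image in $X$.

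So we may regard $E$ as a subgraph of $V$, and $Y=M(\phi)$ for a map $\phi:E\to V$. The combinatorial immersion $p:V\to F$ satisfies
$$p(E)\subset H,\qquad p\phi=\psi p.$$
We have $|Y|_2=|E|_1$ and $\chi(Y)=\chi(V)-\chi(E)$.

The 2-cells cross an edge $\{v\}\times[0,1]$ exactly $\deg_Ev$ times. They cross an edge of $V$ once for each $\phi$-preimage of its midpoint, and once more if it lies in $E$. If $Y$ is thick, it follows that $\phi(E)$ contains every edge of $V$, and that each vertex of $E$ lies on such an edge. As $Y$ has no isolated vertices, **$\phi$ is onto when $Y$ is thick.**

## 3. Powers of a partial map

The power $\psi^n$ is only partially defined. We extend it to a map $\psi_n:F\to F_n$ by enlarging the target.

Put $F_0=F$ and $\psi_0=\mathrm{id}$. Form $F_{n+1}$ from $F_n$ and a fresh copy of $F$ by identifying each $x\in H$ in the copy with $\psi_n\psi(x)$. Let $\psi_{n+1}:F\to F_{n+1}$ be the natural map from the copy. Thus $\psi_{n+1}=\psi_n\psi$ on $H$, and $\psi_{n+1}$ sends the cells outside $H$ bijectively to the cells outside $F_n$. We obtain finite graphs $F=F_0\subset F_1\subset\cdots$ with
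$$\chi(F_n)=\chi(F)+n\chi(X).\tag{3}$$
By induction, if $\psi$ is onto then so is every $\psi_n$.

**Lemma 1.** *For each circuit $\gamma$ in $F$, the loop $\psi_n\gamma$ is essential. For $0\le i\le n$, it tightens into $F_{n-i}$ if and only if $\gamma\in\Lambda_i$.*

*Proof.* The case $n=0$ is trivial. Assume the lemma for $n$. If $\gamma\subset H$, then $\psi_{n+1}\gamma\simeq\psi_n(\psi_\#\gamma)$, and the claim follows by induction.

Otherwise $\gamma\notin\Lambda_1$. Write $\gamma=e_1h_1\cdots e_kh_k$ cyclically, where each $e_j$ is an edge outside $H$ and each $h_j$ is constant or a reduced path in $H$. Apply $\psi_{n+1}$ and reduce each $\psi_{n+1}h_j$. A further cancellation would require $e_{j+1}=\bar e_j$ with $\psi_{n+1}h_j$ null-homotopic. But $e_{j+1}=\bar e_j$ makes $h_j$ an essential loop in $H$, and then $\psi_{n+1}h_j=\psi_n\psi h_j$ is essential. So the images of the $e_j$ survive, and $\psi_{n+1}\gamma$ tightens to a circuit not contained in $F_n$. ∎

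## 4. The inequality

**Proposition 2.** *Suppose $\Lambda_n=\emptyset$. Let $d$ be the largest valence in $F$, and let $N$ be the number of components of $\psi_n^{-1}(F^0)$, where $F^0$ is the vertex set of $F\subset F_n$. Every thick $Y$ immersed in $X$ satisfies*
$$|Y|_2\le -\,n\,d\,N^2\,\chi(Y).$$

*Proof.* Write $Y=M(\phi)$ as in §2, and apply the construction of §3 to $\phi$. This gives a graph $V_n\supset V$ and a surjection $\phi_n:V\to V_n$. Since $p\phi=\psi p$, applying $p$ to each copy of $V$ defines a map $p_n:V_n\to F_n$ that extends $p$ and satisfies
$$p_n\phi_n=\psi_np.$$
The maps $\phi$ and $\phi_n$ are $\pi_1$-injective, because $\psi p$ and $\psi_np$ are. They are onto, and $E$ has all valences at least 2, so $V$ and $V_n$ have no tree components. By (1) and (3), the pair $V\subset V_n$ has at most $-2n\chi(Y)$ exits.

*Labelling the vertices.* Let $y$ be a vertex of $\operatorname{core}V$. Choose an essential loop $\gamma$ in $V$ based at a point of $\phi_n^{-1}(y)$. The loop $\phi_n\gamma$ meets an exit. Otherwise it would be homotopic into $V$ by (2), so $\psi_np\gamma$ would be homotopic into $F$. By Lemma 1, this contradicts $\Lambda_n=\emptyset$.

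Let $\alpha_y$ be the initial segment of $\gamma$ that ends when $\phi_n\gamma$ first meets an exit, say $s_y$. By (2), $\phi_n\alpha_y$ is homotopic to a reduced path $\beta_y$ in $V$ from $y$ to $s_y$. Both endpoints of $p\alpha_y$ lie in $\psi_n^{-1}(F^0)$. Label $y$ by the triple $(s_y,P_y,Q_y)$, where $P_y$ and $Q_y$ are the components of $\psi_n^{-1}(F^0)$ containing the initial and terminal points of $p\alpha_y$.

*No label is used twice.* Suppose $y$ and $z$ have the same label. Join the endpoints of $p\alpha_y$ to those of $p\alpha_z$ by paths in $P_y$ and $Q_y$, forming a loop $\delta$ in $F$. As $\psi_n$ is constant on the joining paths,
$$\psi_n\delta\simeq p\beta_y\cdot\overline{p\beta_z}.$$
The right side lies in $F$. Since $\Lambda_n=\emptyset$, Lemma 1 shows that $\delta$ is null-homotopic. So the reduced paths $p\beta_y$ and $p\beta_z$ are homotopic in the graph $F_n$, and hence equal. Their lifts $\beta_y$ and $\beta_z$ under the immersion $p$ end at the same vertex, so they coincide. Thus $y=z$.

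Therefore $|\operatorname{core}V|_0\le-2nN^2\chi(Y)$. Since $E\subset\operatorname{core}V$,
$$|Y|_2=|E|_1\le\tfrac d2\,|\operatorname{core}V|_0\le-ndN^2\chi(Y).\qquad∎$$

For an explicit constant, let $L\ge1$ bound the lengths of the paths $\psi(e)$. Each $\psi_n(e)$ has length at most $L^n$, so $N\le1+|F|_1L^n$. By part (c) of the theorem, we may take $n=3r$.

## 5. The converse

For an immersion, the obstruction to negative immersions is an invariant subgraph of $H$ [AW, Lemma 4.7]. For a general map we look in a cover of $F$.

**Proposition 3.** *Suppose $\Lambda_{3r}\neq\emptyset$. Then some thick $Y$ with $\chi(Y)=0$ immerses in $X$. If $H$ is connected, $\Psi$ is not fully irreducible.*

*Proof.* **Step 1: the sets $\Lambda_i$ stabilise.** Put $n=3r$. Let $B\to F_n$ be the cover corresponding to $(\psi_n)_*\pi_1F$. By Lemma 1, $\psi_n$ lifts to a homotopy equivalence $F\to B$, which identifies the fundamental groups and the circuits of these graphs. Let $B_i$ be the core of the preimage of $F_{n-i}$ in $B$. By Lemma 1 again, the circuits of $B_i$ are exactly those of $\Lambda_i$.

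The core $B_0$ has rank $r$, so its branch vertices cut it into at most $3r$ arcs (a circle counts as one arc). Each term of $B_0\supset\dots\supset B_{3r}$ is a nonempty union of these arcs. Hence $B_i=B_{i+1}$ for some $i$. The set $\Lambda=\Lambda_i=\Lambda_{i+1}$ satisfies
$$\gamma\in\Lambda\iff\gamma\subset H\text{ and }\psi_\#\gamma\in\Lambda.\tag{4}$$

The components $C_j$ of $B_i$ determine finitely many nontrivial free factors $A_j$ of $\pi_1F$, up to conjugacy. Call a nontrivial subgroup of $\pi_1F$, at any basepoint, a *$\Lambda$-subgroup* if all its nontrivial elements tighten to circuits in $\Lambda$. Then:

> **(5)** Every $\Lambda$-subgroup is conjugate into some $A_j$, and each $A_j$ is a maximal $\Lambda$-subgroup.

Indeed, take the cover of $B$ corresponding to a $\Lambda$-subgroup $K$. Its core is connected and its circuits project into $B_i$, so the core maps into a single $C_j$. This proves the first claim. If $K\supset\pi_1(C_j,b)$, the core contains a lift of $C_j$ through the basepoint, so $K=\pi_1(C_j,b)$. This proves the second.

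**Step 2: lifting $\psi$.** Let $p:R_j\to F$ be the cover corresponding to $A_j$. By (4), $p(\operatorname{core}R_j)\subset H$, and $\psi p$ sends $\pi_1(\operatorname{core}R_j)$ to a $\Lambda$-subgroup. By (5), $\psi p$ lifts to a map $\operatorname{core}R_j\to R_{\sigma(j)}$ for some index $\sigma(j)$. Keep only the indices in one cycle of $\sigma$.

If $H$ is connected, these $A_j$ can be conjugated into $\mathcal H$. They are then free factors of $\mathcal H$, since a free factor of a group is a free factor of every subgroup containing it (Kurosh). So $\Psi$ is not fully irreducible.

Let $R$ be the disjoint union of the remaining $R_j$, and let $\phi:\operatorname{core}R\to R$ be the lift. We claim:

> **(6)** If $p(x)=p(x')$ and $\phi(x)=\phi(x')$, then $x=x'$.

Since $\sigma$ permutes the remaining indices, $x$ and $x'$ are joined by a path $\alpha$ in $\operatorname{core}R$. By (4),
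$$K=\psi_*^{-1}\bigl(p_*\pi_1(R,\phi(x))\bigr)\le\pi_1(H,p(x))$$
is a $\Lambda$-subgroup containing $p_*\pi_1(R,x)$. By (5), the two are equal. The loop $p\alpha$ represents an element of $K$, because $\phi\alpha$ is closed. So its lift $\alpha$ is closed, proving (6).

**Step 3: the complex.** Choose a minimal finite subgraph $V\subset R$ such that
$$E=\operatorname{core}V\ne\emptyset\quad\text{and}\quad\phi(E)\subset V.$$
Such subgraphs exist: $\operatorname{core}R\cup\phi(\operatorname{core}R)$ is one. Since $\phi$ is $\pi_1$-injective, the subgraph $\phi(E)$ satisfies the same conditions as $V$. Hence $V=\phi(E)$, and $V$ has no tree components. Let $Y$ be the mapping torus of $\phi:E\to V$. It is connected by minimality, and $\chi(Y)=\chi(V)-\chi(E)=0$.

The map $Y\to X$ induced by $p$ is an immersion. This is clear on $E\times(0,1)$. If $p$ is injective on an open set $O\subset V$, then (6) and $p\phi=\psi p$ show that it is injective on $\phi^{-1}(O)$. So $Y\to X$ is injective on the neighbourhood
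$$O\ \cup\ \bigl((O\cap E)\times[0,\tfrac13)\bigr)\ \cup\ \bigl(\phi^{-1}(O)\times(\tfrac23,1]\bigr).$$

Finally, $Y$ is thick. Since $E$ is a core and $\phi$ is onto, the crossing counts of §2 leave only the edges of $V$ outside $E$ to check. The midpoint $m$ of such an edge cuts off a closed subtree $T$ of $V$. By $\pi_1$-injectivity, $\phi^{-1}(T)$ is a finite forest. It contains an arc, so it has at least two leaves. As $E$ has no leaves, these points map to the frontier $\{m\}$ of $T$. So the edge is crossed at least twice. ∎

## 6. Proof of the theorem

**(a)⇔(b)⇔(c).** Trivially (c) implies (b), and Proposition 2 shows that (b) implies (a). Proposition 3 shows that (a) implies (c), because a compact connected 2-complex with $\chi=0$ has positive first Betti number.

**(b)⇔(e).** Proposition 3 shows that (e) implies (c). If (e) fails, any nontrivial element of $A_1$ gives a circuit lying in every $\Lambda_n$.

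**(b)⇔(f).** An immersion sends circuits to circuits, so $\Lambda_{n+1}$ is the set of circuits contained in $\psi^{-n}(H)$.

**(b)⇔(d).** The universal cover $\widetilde X$ is a tree of spaces over the Bass–Serre tree. Its vertex spaces are trees $\widetilde F_v$, and its edge spaces are strips $\widetilde H\times[0,1]$, directed from $0$ to $1$. As $\mathcal H$ is torsion-free, its height is the supremum, over $g\ne1$, of the number of edges in the fixed subtree $\operatorname{Fix}(g)$ of the Bass–Serre tree.

If $g\ne1$ fixes $v$, it has an axis in $\widetilde F_v$ and determines a circuit $\gamma_v$ in $F$. Every circuit arises this way. The strips leaving $v$ are attached along the components of the preimage of $H$ in $\widetilde F_v$, which are disjoint. The element $g$ preserves such a component exactly when the component contains its axis. So $g$ fixes at most one edge leaving $v$, and it fixes one exactly when $\gamma_v\subset H$. At the other end $w$ of that edge, $\gamma_w=\psi_\#\gamma_v$. Hence:

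> **(7)** $\Lambda_n\ne\emptyset$ if and only if some $g\neq1$ fixes a directed path of length $n$.

In particular, (d) implies (b).

Conversely, suppose $\Lambda_n=\emptyset$. No vertex of $\operatorname{Fix}(g)$ has two outgoing edges, so each geodesic in it is a union of at most two directed paths. By (7), $\operatorname{Fix}(g)$ has diameter less than $2n$. Every $g$-invariant strip at $v$ is attached along a $g$-invariant subtree of $\widetilde F_v$, which must contain the axis. So each such strip contributes a 2-cell along any chosen edge of the axis. The valence of $\operatorname{Fix}(g)$ is therefore at most the total perimeter of the 2-cells of $X$. Both bounds are independent of $g$, which proves (d). ∎

## 7. The definitions in [AW]

Three conventions are needed for the statements of [AW] to hold. The examples in this section are not used in the proof.

**Finite rank.** This is explicit in their Theorem 1.4 and tacit in Theorem 1.3. For the map $a_{i+1}\mapsto a_i$ on $\langle a_1,a_2,\dots\rangle<\langle a_0,a_1,\dots\rangle$, the height is infinite. Yet no thick complex immerses in $X$, since an edge labelled by the $a_i$ of largest index present is crossed at most once.

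**"Proper" means nontrivial and proper in $\mathcal F$.** In the definition of full irreducibility, the factor $\mathcal H$ itself must be allowed. Otherwise the inclusion $\langle a\rangle\to\langle a,b\rangle$ would be fully irreducible, although its mapping torus contains a torus.

**Iteration is up to conjugacy at each step.** Take $\mathcal H=\langle a,b\rangle<\langle a,b,c\rangle$ and
$$\Psi(a)=cbc^{-1},\qquad\Psi(b)=c^{-1}ac.$$
Then $\psi_\#$ interchanges the circuits $a$ and $b$, so $X$ does not have negative immersions. However, $\Psi(\mathcal H)\cap\mathcal H=1$, so the literal composite $\Psi^2$ has trivial domain. Moreover, $\Psi$ sends no nontrivial free factor of $\mathcal H$ into a conjugate of itself. The condition $\Psi^m(A)\subset g^{-1}Ag$ in [AW] must therefore allow a conjugation after each application of $\Psi$, as our definition does. By §6, it makes no difference whether the intermediate groups are required to be free factors.

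In the same example, the pointwise domain of $\psi^2$ is a forest. So for maps that are not immersions, "finite directed height" must be taken in the Bass–Serre sense of [AW, Remark 4.3], rather than defined through pointwise iterates. By (7), this is exactly condition (b).
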